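# Convergence of Optimized Fractional Borel Summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional Borel summation with self-similar factor approximants estimates the large-variable amplitude of a function from its small-variable series. So far the method has rested on numerical evidence. We prove its convergence for a class of functions containing the ground-state energies of the quartic and sextic oscillators. The key result is that a Borel transform of fractional order $p$ preserves a positivity property of the sought function, up to a threshold set by its sector of analyticity. The approximate amplitudes are then decreasing upper bounds, and we find the exact order of their error. In order $k$, the transform reduces the error from $k^{-2/3}$ to $k^{-2(1+p)/3}$ for the quartic oscillator, and from at least $1/\log k$ to $k^{-p/2}$ for the sextic one. We also give an optimization condition that fixes $p$ uniquely from the coefficients and provably converges. For the quartic oscillator the threshold is below one, so the positivity requires a fractional order.

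**Keywords:** fractional Borel summation; factor approximants; critical amplitudes; moment problem; anharmonic oscillator

## 1. Introduction

Perturbation theory describes a quantity at weak coupling, while its behavior at strong coupling is often what is needed. Padé approximants [1], Borel summation [2], order-dependent mappings [3] and self-similar factor approximants [4] are all used to connect the two regimes. Gluzman and Yukalov [5], building on [6,7], combined factor approximants with a Borel transform iterated a fractional number of times $p$. They obtained good critical amplitudes for ten models. Their work and its sequel [8] judge convergence numerically, and the optimization conditions often have several solutions.

Rigorous results concern other methods. Padé approximants converge for the quartic and sextic oscillators [9,10] and fail for the octic one [11]. The quartic series is Borel summable [12], but the Padé approximation of the Borel transform used in that work was not justified [13]. Order-dependent mappings converge for the quartic oscillator up to infinite coupling, with an error bound $\exp(-ck^{1/3})$ [14].

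Here we prove that the method of [5] converges, and that the Borel step raises the order of convergence. To our knowledge, this is the first such proof for factor or Padé approximants of a Borel-type transform of an oscillator series.

The paper is arranged as follows. Section 2 shows that, under a positivity condition, the approximants are bounds, and estimates their error from both sides. Section 3 proves the central theorem: the fractional transform inherits this positivity. Section 4 derives (i) the exact order of convergence, (ii) a convergent optimization condition, and (iii) an accelerated amplitude. Section 5 verifies all hypotheses for anharmonic oscillators. Section 6 summarizes the results and their limits.

Throughout, $\lesssim$ denotes inequality up to a constant factor, $\asymp$ means inequality in both directions, and $c$ is a positive constant that may change from line to line.

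## 2. Self-Similar Approximants as Bounds

### 2.1. Fractional Transform

Let
$$f(x)\simeq\sum_{n\ge0}a_nx^n\quad(x\to0),\qquad f(x)\simeq Bx^\beta\quad(x\to\infty),$$
where $a_0=1$, $B>0$, and $\beta\in(0,1)$ is known. For control parameters $p,\lambda\ge0$, the transformed series is
$$\sum_{n\ge0}a_nK_p(n)x^n,\qquad K_p(s)=\left[\frac{(1+\lambda)^s\,\Gamma(1+\lambda)}{\Gamma(1+\lambda+s)}\right]^p.\tag{1}$$
Up to normalization and a rescaling of $x$, this is the iterated Borel–Leroy transform of [5], without the additional differential operator.

By results of Urbanik and Berg [15], there is a positive random variable $Y_p$ with
$$\langle Y_p^s\rangle=1/K_p(s)\qquad(\operatorname{Re}s>-1).$$
The inverse transform is therefore the average over the dilations $x\mapsto xY_p$, for every real $p\ge0$.

We say that $f$ has a *positive representation of order $p$* if
$$f(x)=\langle b(xY_p)\rangle,\qquad b(x)=\exp\int\log(1+Ax)\,d\nu(A),\tag{2}$$
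where $\nu$ is a positive measure on $[0,\infty)$ with mass $\beta$, infinite support and finite moments. Then (1) is the asymptotic series of $b$. By monotone convergence, $b(x)x^{-\beta}$ decreases to $C=BK_p(\beta)>0$. In particular, $\nu$ has no atom at zero.

In the rest of this section, (2) is assumed.

### 2.2. Factor Approximants

In the odd order $k=2N-1$, the approximant of [5] is
$$b_k^*(x)=\prod_{j=1}^N(1+A_jx)^{n_j},\qquad\sum_jn_j=\beta,$$
required to reproduce (1) through $x^k$. The resulting approximations to $f$ and $B$ are
$$f_k^*(x)=\langle b_k^*(xY_p)\rangle,\qquad B_k(p)=\frac1{K_p(\beta)}\prod_jA_j^{n_j}.$$
Write the logarithm of (1) as $\sum_{i\ge1}(-1)^{i+1}\nu_ix^i/i$, and set $\nu_0=\beta$. The matching conditions become
$$\sum_jn_jA_j^i=\nu_i\qquad(0\le i\le2N-1).\tag{3}$$
The $\nu_i$ are the moments of $\nu$, so (3) defines the Gaussian quadrature for $\nu$. The same observation is used in probability to approximate generalized gamma convolutions [16].

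**Proposition 1.** *The approximant exists and is unique, and all $A_j,n_j$ are positive. Moreover,*
$$B<B_{k+2}(p)<B_k(p),\qquad1\le\frac{f_k^*(x)}{f(x)}\le\frac{B_k(p)}B\quad(x>0).$$

*Proof.* The first assertion is the classical theorem on Gaussian quadrature [17]. For $y>0$ put
$$\mathcal E_N(y)=\int\frac{d\nu}{A+y}-\sum_j\frac{n_j}{A_j+y}.$$
Let $P(A)$ be the $N$th orthogonal polynomial of $\nu$, normalized by $P(-y)=1$. The quadrature is exact on the polynomial $(1-P^2)/(A+y)$, so $\mathcal E_N(y)=\int P^2\,d\nu/(A+y)$. Orthogonality then gives
$$\mathcal E_N(y)=\min\left\{\int\frac{P(A)^2}{A+y}\,d\nu:\ \deg P\le N,\ P(-y)=1\right\}.\tag{4}$$
The minimizer is unique and has degree exactly $N$. Hence $\mathcal E_N$ is positive and strictly decreasing in $N$. Integration in $y$ yields
$$\Delta(x):=\log\frac{b_k^*(x)}{b(x)}=\int_{1/x}^\infty\mathcal E_N\,dy,\qquad\log\frac{B_k(p)}B=\int_0^\infty\mathcal E_N\,dy.\tag{5}$$
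Averaging over $Y_p$ completes the proof. ∎

### 2.3. Modified Padé Approximants

Let $\mathcal S$ be the class of functions $b$ with these properties:

- $b$ is holomorphic off $(-\infty,0]$ and positive for $x>0$;
- $0\le\arg b\le\pi\beta$ in the upper half-plane;
- $b$ has an asymptotic power series at $x\to+0$, beginning with $1$.

The class contains the functions $b$ and $b_k^*$ above. It is closed under averaging over $Y_p$, because the sector $0\le\arg b\le\pi\beta$ is convex.

For $b\in\mathcal S$, the power $b^{1/\beta}$ is a complete Bernstein function [18], so that
$$b(x)^{1/\beta}=1+x\int_{[0,\infty)}\frac{d\mu(A)}{1+Ax}.\tag{6}$$
Here $\mu$ is positive and has finite moments. The amplitude of $b$ is $\mu(\{0\})^\beta$.

The odd modified Padé approximant [5,6] of order $k=2n+1$ is the $\beta$th power of the $[n+1/n]$ approximant to (6). It replaces $\mu$ by the Gauss–Radau quadrature with a node at zero, so it also belongs to $\mathcal S$. The weight of that node is [17]
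$$\Lambda_n=\min\left\{\int P^2d\mu:\ \deg P\le n,\ P(0)=1\right\}.$$
The corresponding estimate of $B$ is $\widetilde B_k(p)=\Lambda_n^\beta/K_p(\beta)$.

**Proposition 2.** *For $0\le p'\le p$, one has $B_k(p)\le\widetilde B_k(p)\le\widetilde B_k(p')$.*

Thus, at every order, factors are at least as accurate as Padé approximants, and the Padé bound never deteriorates as $p$ grows.

*Proof.* The number $\Lambda_n$ depends only on the first $k$ coefficients, and $\mu(\{0\})\le\Lambda_n$. Hence the modified Padé approximant has the largest amplitude among all members of $\mathcal S$ with those coefficients. Applying this to $b_k^*$ gives the first inequality.

Now average the Padé approximant belonging to $p$ over $Y_{p-p'}$. The result lies in $\mathcal S$ and has the first $k$ coefficients of the transform of order $p'$. Its amplitude is $K_{p'}(\beta)\widetilde B_k(p)$. This gives the second inequality. ∎

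### 2.4. Error Estimates

**Proposition 3.** *Let $0<\omega<1$.*

*(a) Suppose that $f(x)x^{-\beta}-B=O(x^{-\omega})$ and $|a_n|K_p(n)\le L^nn!^\gamma$, with $0\le\gamma<2$. Then*
$$\widetilde B_k(p)-B\lesssim k^{-(2-\gamma)\omega}.$$

*(b) Suppose that $\nu$ has a density $\nu'(A)\gtrsim A^{\omega-1}\exp(-cA^{1/\gamma})$, with $\gamma>0$. Then*
$$B_k(p)-B\gtrsim X_N^{-\omega},\qquad X_N=\Big(\sum_{j=1}^Nj^{-\gamma/2}\Big)^2.$$

*Proof.* (a) Since $b(x)x^{-\beta}$ decreases,
$$f(x)x^{-\beta}-B\ge\langle Y_p^\beta\,1_{Y_p\le1}\rangle\,[b(x)x^{-\beta}-C].$$
The average is positive because $\langle Y_p\rangle=1$. It follows from (6) that
$$\int_{(0,\infty)}\frac{d\mu}{1+Ax}=O(x^{-\omega}).$$
Coefficient bounds of the form $L^nn!^\gamma$ survive taking powers and logarithms of a series, with a larger $L$. So we may assume that the moments of $\mu$ obey $\mu_j\le L^{j+1}j^{\gamma j}$.

Put $R=8L(2n)^\gamma$ and $X=(2n+1)^2/R$. Define a polynomial of degree $n$ by
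$$P(R\sin^2\vartheta)=\frac{\sin(2n+1)\vartheta}{(2n+1)\sin\vartheta}.$$
Then $P(0)=1$, and $P^2\le2/(1+XA)$ on $[0,R]$. For $A>R$ we have $|P|\le(4A/R)^n$. Therefore
$$\Lambda_n-C^{1/\beta}\lesssim X^{-\omega}+(4/R)^{2n}\mu_{2n}\lesssim n^{-(2-\gamma)\omega}.$$

(b) Let $N\ge2$, $R=N^\gamma$, $\zeta=\sqrt{y/(y+R)}$ and $Z=\zeta\sqrt R$. For a fixed integer $J$, set
$$F(y)=Z^{2\omega-2}\Big(\frac{1-\zeta}{1+\zeta}\Big)^{2N+1}\prod_{j=1}^N\big(1+Zj^{-\gamma/2}\big)^{-J}.$$
This function is holomorphic off $[-R,0]$ and is $O(y^{-2N-1})$ at infinity.

At a point $y=-A$ of the cut, $Z$ is imaginary and $|Z|\ge\sqrt A$. Each factor with $j\le A^{1/\gamma}$ then has modulus at most $2^{-J/2}$. For $J$ large enough, $|F|\lesssim\nu'(A)$ on the cut, uniformly in $N$. Cauchy's formula for $F(y)P(-y)^2$, with $P$ the minimizer in (4), gives $F(y)\lesssim\mathcal E_N(y)$ for $y>0$.

If $y\le1/X_N$, then $Z\le\sqrt y$ and $\zeta\le1/N$, so $F(y)\gtrsim y^{\omega-1}$. Inserting this in (5) proves the claim. ∎

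## 3. Positivity of the Fractional Transform

### 3.1. Class of Functions

Averaging preserves $\mathcal S$, but the Borel transform undoes an average and can destroy positivity. We control it by three conditions, imposed on $f$ alone.

**(I)** The function $f$ is holomorphic in $|\arg x|<\pi+\delta$ for some $\delta>0$, and real for $x>0$. In each closed subsector it has the asymptotic series $\sum a_nx^n$ at zero, and
$$f(x)=Bx^\beta+B'x^{\beta-\omega}+O(x^{\beta-\omega'})\qquad(x\to\infty),$$
with $B'>0$ and $0<\omega<\omega'<1$.

**(II)** The function $f$ has no zeros in $|\arg x|\le\pi$, and $\operatorname{Im}(xf'/f)>0$ on $\arg x=\pi$.

**(III)** In each closed subsector of $|\arg t|<\delta$, the discontinuity
$$D(t)=\frac{f(te^{i\pi})-f(te^{-i\pi})}{2i}$$
has no zeros near $t=0$. For some $\sigma>0$, the quantity $t^{1/\sigma}\log D(t)$ has a finite negative limit as $t\to+0$.

By (I) and (II), the phase of $f(te^{i\pi})$ increases from $0$ to $\pi\beta$. Hence $D(t)>0$ for $t>0$.

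**Theorem 1.** *Assume (I)–(III), and fix $0<p_1<2\delta/\pi$. There is $\varepsilon>0$ such that, whenever*
$$0\le p\le\min\{p_1,\ \varepsilon(1+\lambda)\},\tag{7}$$
*$f$ has a positive representation of order $p$. Its measure has a density*
$$\nu'(A)\gtrsim A^{\omega-1}\exp\big(-cA^{1/(\sigma-p)}\big).$$
*Conversely, a positive representation of any order $p$ forces $f$ to be holomorphic in $|\arg x|<\pi+p\pi/2$.*

The proof occupies the rest of this section. In Sections 3.2 and 3.3, all estimates are uniform in $0\le p\le p_1$ and $\lambda\ge0$.

### 3.2. Mellin Representation

For $\beta<\operatorname{Re}s<1$, let
$$M(s)=\int_0^\infty[f(x)-1]x^{-s-1}dx.$$
By (I), $M$ continues meromorphically to $\operatorname{Re}s>\beta-\omega'$. Its poles are simple and lie at $\beta$, $\beta-\omega$ and the nonnegative integers. Rotating the ray of integration shows that, in vertical strips, $M$ decays like $e^{-(\pi+\delta')|\operatorname{Im}s|}$ for every $\delta'<\delta$. The same rotation gives
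$$\Phi(s):=M(s)\sin\pi s=\int_0^\infty D(t)t^{-s-1}dt\qquad(\operatorname{Re}s>\beta).$$
In particular, $|a_n|=\Phi(n)/\pi$ for $n\ge1$. By (III),
$$0<|a_n|\le L^nn!^\sigma.\tag{8}$$

The product formula for the gamma function reads
$$\left|\frac{K_p(v+iy)}{K_p(v)}\right|=\prod_{j\ge0}\Big[1+\frac{y^2}{(1+\lambda+v+j)^2}\Big]^{p/2}.\tag{9}$$
For $v>-1$, this is at most $[1+y^2/(1+v)^2]^{p/2}e^{p\pi|y|/2}$. Also, $\log K_p(s)=O(p/(1+\lambda))$, locally uniformly in $\operatorname{Re}s>-1$. Hence
$$b(x)=1+\frac1{2\pi i}\int_{\operatorname{Re}s=v}M(s)K_p(s)x^s\,ds\qquad(\beta<v<1)\tag{10}$$
is holomorphic in a sector containing $|\arg x|\le\pi$. It satisfies $\langle b(xY_p)\rangle=f(x)$.

Shifting the contour to the right shows that $b$ has the series (1), with $b=1+O(x)$ uniformly. Shifting it to the left gives, for some $\omega''>\omega$,
$$b(x)=BK_p(\beta)x^\beta+B'K_p(\beta-\omega)x^{\beta-\omega}+O(x^{\beta-\omega''}).$$
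Both expansions may be differentiated. Thus $b$ has no zeros for small or large $|x|$, and
$$\operatorname{Im}(xb'/b)\big|_{x=te^{i\pi}}\asymp t^{-\omega}\qquad(t\ \text{large}).\tag{11}$$

### 3.3. Discontinuity at Small Variables

The difficult region is $t\to0$. There the discontinuity is exponentially small, and the transform is not a small perturbation of it. From (10),
$$D_p(t):=\operatorname{Im}b(te^{i\pi})=\frac1{2\pi i}\int_{\operatorname{Re}s=v}\Phi(s)K_p(s)t^s\,ds\tag{12}$$
for any $v>\beta$. We use a saddle-point argument of the kind employed in [19]. The new difficulty is that $K_p$ grows exponentially along the contour.

*Regularity of the exponent.* Let $h(u)=-\log D(e^{-u})$. By (I) and (III), $h$ is holomorphic with positive real part far to the right in each closed substrip of $|\operatorname{Im}u|<\delta$. So the functions $h(u+\zeta)/h(u)$ form a normal family as $u\to+\infty$. They tend to $e^{\zeta/\sigma}$ for real $\zeta$, and hence locally uniformly in the strip.

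The limit has nonnegative real part, so $\delta\le\sigma\pi/2$. Since $\operatorname{Re}h(u+i\vartheta)$ is even in $\vartheta$, we also obtain
$$h^{(j)}(u)\sim\sigma^{-j}h(u),\qquad\operatorname{Re}h(u+i\vartheta)=h(u)\,[\cos(\vartheta/\sigma)+o(1)\vartheta^2].\tag{13}$$

*Bound on the whole contour.* Choose
$$p_1<\sigma_1<2\delta/\pi,\qquad\sqrt{\sigma\sigma_1}<\sigma_2<\sigma,\qquad\sigma_3=\sigma_2^2/\sigma_1>\sigma.$$
For $y\ge0$ put
$$\vartheta=\sigma_1\arctan(y/v),\qquad a=-\sigma_3\log\cos(\vartheta/\sigma_2).$$
The number $a$ is bounded. By (13), there is $u_1$, independent of $y$ and $v$, such that
$$\operatorname{Re}h(u+i\vartheta)\ge e^{-a/\sigma_3}h(u)\ge h(u-a)\qquad(u\ge u_1).$$
In $\Phi(s)=\int D(e^{-u})e^{su}du$, move the path up by $i\vartheta$. The part $u<u_1$ contributes $O(e^{vu_1-\vartheta y})$, and $e^{vu_1}=o(\Phi(v))$. So, for large $v$,
$$|\Phi(v+iy)|\le2\Phi(v)e^{av-\vartheta y}.$$
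The function $-x^{-2}\log\cos x$ increases on $(0,\pi/2)$, which gives $a\le-\sigma_1\log\cos(\vartheta/\sigma_1)$. Consequently,
$$av-\vartheta y\le-\sigma_1I_v(y),\qquad I_v(y)=\int_0^{|y|}\arctan(y'/v)\,dy'.$$
Comparing the logarithm of (9) with an integral gives $|K_p(v+iy)|\le K_p(v)e^{pI_v(y)}$. Concavity of the arctangent gives $I_v(\xi\sqrt v)\ge I_1(\xi)$ for $v\ge1$. Hence, for real $\xi$,
$$\left|\frac{(\Phi K_p)(v+i\xi\sqrt v)}{(\Phi K_p)(v)}\right|\le2e^{-(\sigma_1-p_1)I_1(\xi)}.\tag{14}$$

*Saddle point.* For large $v$, define $u_v$ by $h'(u_v)=v$. By (III) and (13), $u_v=\sigma\log v+O(1)$ and $h(u_v)\sim\sigma v$. Also $h''(u_v)\sim v/\sigma$, $h'''=O(v)$ near $u_v$, and $h$ is eventually convex. Laplace's method therefore yields
$$\Phi(v+i\xi\sqrt v)\sim\sqrt{2\pi\sigma/v}\;\exp\big[vu_v-h(u_v)+i\xi\sqrt v\,u_v-\sigma\xi^2/2\big],$$
locally uniformly in $\xi$.

Put $\ell=\log K_p$. For $v\ge1$, the standard polygamma bounds give
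$$-p\log(1+v)\le\ell'(v)\le0,\qquad q:=-v\ell''(v)\in[0,p],\qquad\ell'''(v+iy)=O(v^{-2}).$$
Since $p_1<\sigma$, for small $t$ we can solve
$$u_v+\ell'(v)=\log(1/t).$$
The solution satisfies $v\to\infty$ as $t\to0$, and $v\lesssim t^{-1/(\sigma-p)}$.

With this $v$, the linear phase in (12) cancels. By (14) we may integrate the Gaussian limit, both in (12) and in its derivative. We obtain
$$D_p(t)\sim\Phi(v)K_p(v)t^v\sqrt{\frac v{2\pi(\sigma-q)}},\qquad tD_p'(t)\sim vD_p(t).$$
The function $\ell$ is concave and $\ell(0)=0$, so $\ell(v)\ge v\ell'(v)$. This gives $D_p(t)\ge e^{-cv}$.

Finally, write $b(te^{i\pi})=U+iD_p$, where $U=1+O(t)$ and $tU'=O(t)$. For small $t$,
$$\operatorname{Im}\frac{xb'}b=\frac{tD_p'U-tU'D_p}{|b|^2}\ge D_p(t)\ge\exp\big(-ct^{-1/(\sigma-p)}\big).\tag{15}$$

### 3.4. Positive Representation

The ranges of validity of (11) and (15) do not depend on $p$ or $\lambda$. On the remaining compact range of $|x|$, dominated convergence in (10) gives $b\to f$ and $b'\to f'$ as $p/(1+\lambda)\to0$.

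So, by (II), we can choose $\varepsilon$ such that (7) has two consequences. The function $b$ has no zeros in $|\arg x|\le\pi$, and $\operatorname{Im}(xb'/b)>0$ along the whole upper edge of the cut. Cauchy's formula for $b'/b$ now gives (2), with
$$\nu'(A)=\frac1{\pi A}\operatorname{Im}\frac{xb'}b\Big|_{x=e^{i\pi}/A}.$$
The mass of $\nu$ is $\lim_{x\to\infty}xb'/b=\beta$. Its moments are finite because $b'/b$ has an asymptotic series. The lower bound on the density follows from (11) and (15).

For the converse, suppose that (2) holds. On a line $\beta<\operatorname{Re}s<1$, the Mellin transform of $b-1$ decays like $e^{-\pi'|\operatorname{Im}s|}$ for every $\pi'<\pi$. The Mellin transform of $f-1$ is obtained by dividing by $K_p(s)$. Up to a power, this supplies a further factor $e^{-p\pi|\operatorname{Im}s|/2}$. Mellin inversion then continues $f$ to the stated sector. ∎

## 4. Critical Amplitudes and Optimization

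Conditions (I)–(III) are assumed throughout this section.

### 4.1. Fixed Control Parameters

**Theorem 2.** *Under (7), the factor approximants exist in all odd orders, and $B_k(p)$ is a strictly decreasing sequence of upper bounds for $B$. If $\sigma-p<2$, then*
$$B_k(p)-B\asymp k^{-(2-\sigma+p)\omega}.\tag{16}$$
*In this case the modified Padé amplitudes obey the same estimate, and its right-hand side also bounds $|f_k^*/f-1|$ on the whole positive axis, up to a constant.*

*If $\sigma-p=2$, then $B_k(p)-B\gtrsim(\log k)^{-2\omega}$. If $\sigma-p>2$, the amplitudes converge to a value larger than $B$.*

*Proof.* By (8), the transformed coefficients satisfy the bound of Proposition 3(a) with $\gamma=\sigma-p$. Theorem 1 supplies the hypothesis of Proposition 3(b) with the same $\gamma$. In the three cases, $X_N\asymp N^{2-\gamma}$, $X_N\asymp\log^2N$ and $X_N\asymp1$, respectively. Propositions 1 and 2 give the remaining assertions. ∎

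### 4.2. Optimized Number of Iterations

Proposition 1 shows that the minimal-difference equation $B_{k+2}(p)=B_k(p)$ has no root where positivity holds. Proposition 2 suggests a different rule: increase $p$ until positivity is about to be lost.

Fix $\lambda$. Let $p_k$ be the supremum of those $P$ such that the matrices
$$(\nu_{i+j})_{i,j=0}^{N-1}\qquad\text{and}\qquad(\nu_{i+j+1})_{i,j=0}^{N-1}$$
are positive definite for all $p\in[0,P]$. Equivalently, (3) has a solution with distinct positive $A_j$ and positive $n_j$ for these $p$. The number $p_k$ is unique and depends only on $a_1,\dots,a_k$, $\beta$ and $\lambda$.

**Theorem 3.** *Let $\sigma\le2$. The sequence $p_k$ is nonincreasing, and its limit satisfies $0<p_*\le\sigma$. Every $p<p_*$ admits a positive representation. For fixed $0<\kappa<1$ and all large $k$,*
$$0<B_k(\kappa p_k)-B\lesssim k^{-(2-\sigma+\kappa p_*)\omega}.$$

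*Proof.* The matrices are nested, so $p_k$ is nonincreasing. Theorem 1 gives
$$p_*\ge\min\{p_1,\varepsilon(1+\lambda)\}>0.\tag{17}$$

Suppose that all the matrices are positive definite at some $p$. Stieltjes' theorem provides a measure $\nu$ of infinite support with moments $\nu_i$. Define $b$ from this measure as in (2). Both $\langle b(xY_p)\rangle$ and $f$ belong to $\mathcal S$, and they have the same series. By (8), the moments of their measures in (6) are $O(L^jj!^2)$. Carleman's criterion [17] shows that the two functions coincide. Thus (2) holds.

If $p$ exceeded $\sigma$, the series (1) would be entire and $\nu$ would have bounded support. Then $b$ would be entire, with $\operatorname{Im}b\ge0$ in the upper half-plane, and hence linear. This contradicts (8), so $p_*\le\sigma$.

For large $k$ we have $\kappa p_*\le\kappa p_k<p_*$. Propositions 1 and 2 give
$$B<B_k(\kappa p_k)\le\widetilde B_k(\kappa p_*),$$
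and Proposition 3(a) finishes the proof. ∎

### 4.3. Known Correction Exponent

So far the approximants have used only the exponent $\beta$. Suppose that $\omega$ is also known, and that $x^{-\beta}f(x)$ is holomorphic in $\alpha=x^{-\omega}$ near $\alpha=0$. Richardson extrapolation can then be applied.

Take $J=\lceil k^\chi\rceil$ and the nodes
$$\alpha_j=\frac{1+j/J}{\log k}\qquad(0\le j\le J).$$
Let $\widehat B_k$ be the value at $\alpha=0$ of the polynomial interpolating $x^{-\beta}f_k^*(x)$ at these nodes.

**Corollary.** *Let $p>0$ satisfy (7), with $\gamma=\sigma-p<2$. If $0<\chi<(2-\gamma)/(2+p)$, then $\widehat B_k-B=O(e^{-k^\chi})$.*

*Proof.* In (4), use the Chebyshev polynomial $T_N(1-2A/R)$, normalized at $A=-y$. Choose $R\ge1$ to be a large constant times $N^\gamma$. The moment bound controls the region $A>R$ as in Proposition 3(a), and we obtain
$$\mathcal E_N(y)\lesssim y^{-1}\big(1+\sqrt{y/R}\big)^{-4N}.$$
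Put $T=k^{2-\gamma}/x$. For $x\ge1$, formula (5) gives $\Delta(x)\lesssim e^{-c\sqrt T}$. Also, $\Delta$ is increasing in $x$ and bounded uniformly in $k$.

The moments of $Y_p$ show that $\langle\exp(cY_p^{1/p})\rangle<\infty$. Moreover, $b(xY_p)\lesssim(1+Y_p)f(x)$. Splitting the average at $Y_p=T^{p/(2+p)}$ yields
$$|f_k^*(x)/f(x)-1|\lesssim\exp\big(-cT^{1/(2+p)}\big).$$
At the nodes, $x\le(\log k)^{1/\omega}$. The moduli of the Lagrange weights at zero sum to at most $(4J)^J/J!\le(4e)^J$. So the errors in the data contribute $O(e^{-k^\chi})$. For exact data, Hermite's remainder formula bounds the error by $O\big((c/\log k)^{J+1}\big)$. ∎

## 5. Examples

### 5.1. Anharmonic Oscillators: Analytic Properties

Let $E(g)$ be the ground-state energy of
$$-\psi''+(z^2+gz^{2m})\psi=E\psi\qquad(m\ge2),$$
so that $E(0)=1$. Set
$$\beta=\frac1{m+1},\qquad\omega=\frac2{m+1},\qquad\sigma=m-1.$$
We use the following published facts.

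- In each closed subsector of $|\arg g|<(m+1)\pi/2$, the energy is holomorphic for small $|g|$ and has its perturbation series as an asymptotic series [10].
- One has $E=g^\beta e(g^{-\omega})$, where $e(\alpha)$ is the lowest eigenvalue of $-d^2/dz^2+\alpha z^2+z^{2m}$. This function is holomorphic near every real $\alpha$, with $e(0)>0$ and $e'(0)>0$ [10].
- For $g=|g|e^{i\theta}$ and $\eta=\theta/(2m+2)$, there is a solution decaying in $|\arg z+\eta|<\pi/(2m+2)$. It is unique up to a factor and holomorphic in $g$ and $E$. It satisfies $-\psi'/\psi\sim\sqrt g\,z^m$, locally uniformly in the parameters, and it grows in the two adjacent sectors [20].

The even eigenvalues are the roots of $\psi'(0)=0$, and we normalize by $\psi(0)=1$. A root is simple when $\int_0^\infty\psi^2dz\ne0$. In that case
$$E'(g)=\int_0^\infty z^{2m}\psi^2dz\Big/\int_0^\infty\psi^2dz.$$

**Proposition 4.** *Let $\pi+\delta_m$ be the half-opening of the largest sector about the positive axis in which $E$ is holomorphic. Then $0<\delta_m<\sigma\pi/2$, and $E$ satisfies (I)–(III) with $\delta=\delta_m$.*

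*Proof.* Fix $|g|$ and continue $E$ in $\theta$ from zero, for as long as it remains a simple root and $\theta<\pi$. Write
$$\phi=\arg E,\qquad w=-\psi'/\psi,\qquad S=\{-\eta\le\arg z\le0\}.$$

*Step 1: absence of zeros.* We follow the idea of [9]. On the positive axis,
$$(\operatorname{Im}\psi'\bar\psi)'=(|g|z^{2m}\sin\theta-\operatorname{Im}E)\,|\psi|^2.$$
The right-hand side changes sign at most once and has integral zero. Hence $\operatorname{Im}E>0$, and $\operatorname{Im}w>0$ for $z>0$.

On the ray $z=re^{-i\eta}$, the corresponding coefficient of $|\psi|^2$ is $-r^2\sin4\eta-\operatorname{Im}(Ee^{-2i\eta})$. The same argument gives $\operatorname{Im}(Ee^{-2i\eta})<0$ and $\operatorname{Im}(we^{-i\eta})<0$. In particular,
$$0<\phi<2\eta.$$
Thus $\psi\psi'/z$ has no zeros on the boundary of $S$. It also has none far out in $S$, and none at all when $\theta=0$. By continuity in $\theta$, it has none in $S$.

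*Step 2: the phase of $E'$.* The vector field $1/w$ points strictly into $S$ on both boundary rays. Near the apex $w\sim Ez$, so the field has positive real part there. Hence the trajectory of $\dot z=1/w$ from any $z_0\in S\setminus\{0\}$ stays in $S$. Along it $\psi=\psi(z_0)e^{-\tau}$, so it tends to infinity.

Put $G(z)=\int_z^\infty\psi^2$ and $W=G/\psi^2$. Integrating along the trajectory gives
$$W(z_0)=\int_0^\infty\frac{e^{-2\tau}\,d\tau}{w(z(\tau))}=2\int_0^\infty e^{-2\tau}[z(\tau)-z_0]\,d\tau.\tag{18}$$
The second form shows that $W$ also points strictly into $S$ on both rays.

Now let $z_0\to0$. For $\tau\ge1$, the point $z(\tau)$ lies outside any disk about zero in which $|\psi-1|<1/2$. Therefore
$$\operatorname{Re}G(0)\ge c>0,\tag{19}$$
where $c$ depends only on upper bounds for $|g|$ and $|E|$.

For large $|z_0|$, the trajectory remains far out, because $|\psi|$ decreases along it. The first form of (18) then shows that $W$ is small and $\operatorname{Im}W<0$. So $W$ avoids $(-\infty,0]$ on the boundary of a large truncated sector. By the argument principle, $W$ has no zeros in $S$.

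The trajectories of $\dot z=W$ likewise stay in $S$ and tend to infinity, with $G=G(z_0)e^{-\tau}$. Along them,
$$\frac1{G(z_0)}\int_{z_0}^\infty z^{2m}\psi^2dz=\int_0^\infty e^{-\tau}z(\tau)^{2m}\,d\tau.$$
Letting $z_0\to0$ places $E'$ in the closed convex cone $-2m\eta\le\arg E'\le0$. Since $\theta-2m\eta=2\eta$, we conclude that
$$2\eta-\phi\le\arg(gE'/E)\le\theta-\phi\qquad\text{whenever }E'\ne0.\tag{20}$$

*Step 3: continuation through the cut.* By (20),
$$\partial_\theta\log|E|=-\operatorname{Im}(gE'/E)\le0,$$
so $E$ stays bounded as $\theta$ increases. By (19), each of its limit points is a simple root. The implicit function theorem therefore continues $E$ up to and across $\theta=\pi$. The first two published facts and compactness now give $\delta_m>0$.

At $\theta=\pi$, the inequality $\operatorname{Im}(Ee^{-2i\eta})<0$ persists, so $E\ne0$. The phase $\phi$ is an analytic, nondecreasing function of $|g|$, with limits $0$ and $\pi/(m+1)$. It therefore lies strictly between these limits.

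Also $E'\ne0$ on the cut. Otherwise its phase on small upper semicircles would sweep an angle tending to at least $\pi$, whereas the cone has opening at most $m\pi/(m+1)$. Hence (20) gives $\operatorname{Im}(gE'/E)>0$ on the cut, which proves (II).

Suppose that $\delta_m\ge\sigma\pi/2$. Then $e(\alpha)$ would continue to both half-planes as an eigenvalue, and so would be entire. The quadratic form gives $\operatorname{Im}e>0$ for $\operatorname{Im}\alpha>0$, so $e$ would be linear. This contradicts $e(\alpha)\sim\sqrt\alpha$ as $\alpha\to+\infty$. Thus $\delta_m<\sigma\pi/2$, and (I) follows from the published facts.

*Step 4: the discontinuity.* If $D(t)=0$, the two continuations solve the same equation with the same initial data. One solution would then decay in two adjacent sectors, which is impossible. So $D$ has no zeros.

It remains to obtain the leading exponent of the Bender–Wu formula [21], and we include a short derivation. Take $g=te^{i\pi}$, $\hbar=t^{1/\sigma}$ and $y=z\sqrt\hbar$. The equation becomes
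$$\hbar^2\psi_{yy}=(Q-\hbar E)\psi,\qquad Q=y^2-y^{2m}.$$
On $S\setminus\{0,1\}$ we have $-\eta\le\arg\sqrt Q\le\pi/2$, so $\operatorname{Re}(e^{-i\eta}\sqrt Q)>0$. Rays in the direction $e^{-i\eta}$ are therefore progressive paths to infinity. The Liouville–Green theorem [22] gives
$$-\hbar\psi_y/\psi\to\sqrt Q\qquad(\hbar\to0),$$
locally uniformly on that set.

Across intervals of length $\epsilon$ at the turning points $0$ and $1$, Gronwall's inequality bounds the change of $\hbar\log(|\psi|^2+\hbar^2|\psi_y|^2)$ by $O(\epsilon)$. In addition, $|\psi|\ge1/2$ on an interval of length $c\hbar$ at the origin. It follows that
$$\hbar\log|\psi(2)|\to-\int_0^1\sqrt Q\,dy,\qquad\hbar\log\int_0^2|\psi|^2dy\to0.$$
The flux identity is
$$D(t)\int_0^2|\psi|^2dy=|\psi(2)|^2\operatorname{Im}(-\hbar\psi_y/\psi)\big|_{y=2},$$
and its last factor tends to $\sqrt{4^m-4}$. Hence $t^{1/\sigma}\log D(t)\to-2\int_0^1\sqrt Q\,dy$, which proves (III). ∎

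### 5.2. Quartic and Sextic Oscillators

**Theorem 4.** *For $m=2,3$, Theorems 1–3 and the Corollary apply to the ground-state energy. The limiting control parameter satisfies*
$$0<p_*\le\frac{2\delta_m}\pi<m-1,\qquad\lim_{\lambda\to\infty}p_*=\frac{2\delta_m}\pi.$$
*For the quartic oscillator, the ordinary Borel–Leroy transform $p=1$ has no positive representation for any $\lambda\ge0$.*

*Proof.* Proposition 4 verifies the hypotheses. The upper bound on $p_*$ and the last assertion follow from the converse part of Theorem 1. The limit follows from (17), since $p_1$ can be taken arbitrarily close to $2\delta_m/\pi$. ∎

Table 1 collects the resulting errors. Its last two columns refer to any $p>0$ satisfying (7).

**Table 1.** Error of the critical amplitude in order $k$.

| Oscillator | Factors, $p=0$ | Fractional Borel with factors | After extrapolation |
|---|---|---|---|
| Quartic | $\asymp k^{-2/3}$ | $\asymp k^{-2(1+p)/3}$ | $O(e^{-k^\chi})$, $\chi<\frac{1+p}{2+p}$ |
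| Sextic | $\gtrsim1/\log k$ | $\asymp k^{-p/2}$ | $O(e^{-k^\chi})$, $\chi<\frac p{2+p}$ |

For the quartic oscillator, the last column allows $\chi=1/2$, compared with the exponent $1/3$ in [14]. Without extrapolation, the factor amplitudes converge more slowly than order-dependent mappings. They are, however, bounds, and their construction needs neither $\omega$ nor the large-order constants.

The quartic values published in [5], where the normalization gives $B=0.667986$, agree with this picture. For $k=3,5,7,9$, the amplitudes at $p=0$ are $0.750$, $0.725$, $0.712$, $0.705$, a decreasing sequence of upper bounds. At $p=1$ they are $0.742$, $0.689$, $0.672$, $0.677$, and monotonicity is lost.

### 5.3. Higher Oscillators

For $m\ge4$, Theorem 2 shows that the amplitudes converge to a wrong value when $p$ is small. They converge to $B$ for suitable $p$ and large $\lambda$, provided that $\delta_m>(m-3)\pi/2$. We have not determined whether this inequality holds for the octic oscillator.

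## 6. Concluding Remarks

For functions satisfying (I)–(III), the argument has four stages.

1. A Borel transform of order $p$ preserves positivity for small $p$, and for every $p<2\delta/\pi$ when the Leroy parameter is large. The sector of analyticity cannot be dispensed with.
2. The factor approximants are then upper bounds, at least as accurate as modified Padé approximants.
3. For $\sigma-p<2$, their amplitude error has the exact order $k^{-(2-\sigma+p)\omega}$. The transform thus adds $p\omega$ to the order of convergence.
4. For $\sigma\le2$, the first loss of positivity determines a unique control parameter $p_k$. Any fixed fraction of it gives a convergent scheme.

The results cover odd orders and $0<\beta<1$. The constants $\varepsilon$ and $\delta_m$ are not evaluated, although the rule of Theorem 3 does not require them. For the quartic oscillator at $p=1$, we have shown that positivity fails, which does not decide convergence. The hypotheses have not been verified for the other nine models of [5].
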